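\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fosp}{\mathfrak{osp}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pf}{\mathrm{Pf}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sch}{sch}
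\DeclareMathOperator{\im}{im}
\newcommand{\ssec}[1]{\par\medskip\noindent{\bf #1.}\ }
\newenvironment{stmt}[2]
 {\par\medskip\noindent{\bf #1. #2.}\ \itshape}{\par\medskip}

\begin{document}

\title[Invariants of the exceptional Lie superalgebras]
{The fundamental theorems of invariant theory for the exceptional Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fg$ be one of the exceptional simple Lie superalgebras $D(2,1;\alpha)$, $G(3)$, $F(4)$ over $\C$, and let $V$ be its adjoint module. We describe by generators and relations the $\fg$-invariants of
$$
\fA^{p,q}=S(V^*\otimes W),\qquad \dim W=(p|q),
$$
for all $p$ and $q$; equivalently, the invariants in all tensor powers of $V$.

Every invariant is obtained from the bracket and the scalar product by contractions. All relations follow from the Jacobi identity, the values of the superdimension and of the Killing form, one identity in four variables, and the Pfaffian relation between scalar products. For any completely reducible $\fg$-module we prove that finitely many invariant tensors yield all the others by contractions.
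\end{abstract}

\subjclass[2020]{17B25 (Primary) 13A50, 18M30 (Secondary)}
\keywords{Invariant theory, exceptional Lie superalgebras.}

\maketitle

Sergeev \cite{S1}, \cite{S2} found generators of the algebras of invariants for the series of matrix Lie superalgebras, and the relations between the scalar products. The orthosymplectic and periplectic cases were later reproved and refined in \cite{LZ1}, \cite{LZ2}, \cite{DLZ}, \cite{C}. For the exceptional superalgebras we know of a complete description only for the invariants of one even vector \cite{S3}. Here we allow any number of even and odd vectors. The generators are given in Theorem 3.5 and the relations in Theorem 5.1. Theorem 6.2 deals with other modules.

Our generators are the weight systems of trivalent graphs, studied for superalgebras in \cite{V}, \cite{P}. For a reductive group one shows that such invariants span by extending functions from a closed orbit, see \cite{DR}, \cite{Sch}; for the exceptional Lie algebras cf.\ \cite{Mo}, \cite{MST}. This argument needs complete reducibility, and for superalgebras its conclusion may be false (Remark 3.6). We show that it still captures the invariants that factor through projective modules. The others are controlled by the splitting theorem of Serganova and Sherman \cite{SS}. Restriction to splitting subgroups was used in \cite{ESS} to find the semisimplifications of the categories in question; these do not see the invariants of the first kind.

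\section*{\S 1. Preliminaries}

\ssec{1.1} The ground field is $\C$, and all constructions obey the sign rule. Modules are finite-dimensional, except for algebras of functions. An algebraic supergroup $G$ is {\it quasireductive} if its underlying group $G_\ev$ is reductive. Each of our supergroups contains an element $z$ acting on $\Lie G$ as the parity operator. We consider only the modules on which $z$ also acts as the parity operator, so all invariants are even.

We use the following facts, see \cite{Se}, \cite{MT}, \cite[\S 2]{SS}. A quasireductive supergroup has enough projective modules, and they coincide with the injective ones. They are stable under duality and under tensoring with any module. If $G\subset K$ are quasireductive, then projective $K$-modules are projective over $G$. The quotient $K/G$ is a smooth affine supervariety with underlying variety $K_\ev/G_\ev$, and evaluation at the base point gives
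\begin{equation}
\Hom_K(X,\C[K/G])\simeq\Hom_G(X,\C).\tag{1.1}
\end{equation}
A morphism is {\it stably zero} if it factors through a projective module.

\begin{stmt}{1.2}{Lemma}
Let $G$ be quasireductive and have no nontrivial one-dimensional modules. Then the injective hull of $\C$ is also its projective cover.
\end{stmt}

\begin{proof}
(Cf.\ \cite[6.4]{EGNO}.) The injective hull $E$ of $\C$ is the projective cover of some irreducible $D$. Let $Q$ be an indecomposable projective module. The multiplicity of $E$ in $Q\otimes D$ equals both $\dim\Hom(\C,Q\otimes D)$ and $\dim\Hom(Q\otimes D,D)$. Hence $\dim\Hom(Q^*,D)=\dim\Hom(Q,D\otimes D^*)$. Summing over $Q$, we see that $D\otimes D^*$ has length 1. So $D$ is one-dimensional.
\end{proof}

\ssec{1.3} By a {\it graph} we mean a finite graph with trivalent and univalent vertices. The univalent ones are numbered and called {\it legs}. The half-edges at each trivalent vertex are cyclically ordered, and circles without vertices are allowed. Linear combinations of graphs are taken modulo the rule that reversing one cyclic order changes the sign.

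The combinations of graphs with $a+b$ legs are the morphisms $L^{\otimes a}\to L^{\otimes b}$ of a rigid symmetric monoidal category with a self-dual generator $L$. Composition is gluing, and the tensor product is disjoint union. Let $\cD$ be obtained from this category by adding direct sums and images of idempotents; the same completion is understood for its quotients. The {\it consequences} of a set of relations are the elements of the tensor ideal it generates. They are the combinations of the results of inserting a relation into a larger graph.

Let $V$ be a superspace with an even nondegenerate symmetric form, and let $\tau$ be an even alternating 3-form on $V$. Define a bracket by $([u,v],w)=\tau(u,v,w)$. Placing $\tau$ at the vertices and contracting along the edges, we get a symmetric monoidal functor $F_\tau$ from $\cD$ to superspaces, with $F_\tau(L)=V$. In particular, a graph with $n$ legs gives an $n$-linear form on $V$.

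Fix an integer $d>0$. For $r\ge0$ let $V_r$ be a superspace of dimension $(d+2r|2r)$ with a form as above, and set $K_r=OSp(V_r)$. Its underlying group is $O(d+2r)\times Sp(2r)$. The graphs without trivalent vertices, with each circle replaced by the factor $d$, are the {\it matchings}; they span the Brauer category $\cB$.

Take a rectangular tableau with $d+2r+1$ rows of length $2r+2$ and match its cells in pairs within the rows. Symmetrize along the rows and then alternate along the columns. The result, $\Pf_r$, is the multilinear form of the Pfaffian in \cite[4.5]{S2}. Finally, let $P_r$ be the Schur functor of the rectangle with $d+2r$ rows of length $2r$. Thus $P_0(L)=\one$.

\begin{stmt}{1.4}{Theorem}
{\rm a)} The matchings span the $K_r$-invariant multilinear forms on $V_r$. The relations between them are the consequences of $\Pf_r=0$.

{\rm b)} The nonzero proper tensor ideals of $\cB$ are $(\Pf_0)\supset(\Pf_1)\supset\cdots$.

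{\rm c)} $P_r(V_r)$ is a nonzero projective $K_r$-module.
\end{stmt}

\begin{proof}
For a) see \cite[4.3, 4.5]{S2}, \cite{LZ1}, \cite{LZ2}, \cite{DLZ}. For b) see \cite{C}. The $\fgl(V_r)$-module in c) is irreducible and typical \cite{BR}, hence projective \cite{K2}; restrict it to $K_r$.
\end{proof}

\ssec{1.5} Recall the exceptional superalgebras \cite{K1}. We write $\dim\fg=(d+2r_0|2r_0)$.
$$
\begin{array}{c|c|c|c|c}
\fg&\fg_\ev&\fg_\od&d&r_0\\ \hline
D(2,1;\alpha)&\fsl(2)^{\oplus3}&\C^2\otimes\C^2\otimes\C^2&1&4\\
G(3)&G_2\oplus\fsl(2)&\C^7\otimes\C^2&3&7\\
F(4)&\fso(7)\oplus\fsl(2)&\C^8\otimes\C^2&8&8
\end{array}
$$
Let $\fh$ be a Cartan subalgebra. In each case we fix an invariant form and an isotropic odd root $\beta$.

For $D(2,1;\alpha)$ the even roots are $\pm2\eps_i$ and the odd ones are $\pm\eps_1\pm\eps_2\pm\eps_3$. The $\eps_i$ are orthogonal, and the numbers $a_i=(2\eps_i,2\eps_i)$ are nonzero with $a_1+a_2+a_3=0$. They determine the superalgebra together with its form. If two of them coincide, the superalgebra is $\fosp(4|2)$, which is not exceptional. So {\it we assume the $a_i$ distinct}. Set $\beta=\eps_1+\eps_2+\eps_3$.

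For $G(3)$ and $F(4)$ we take the Killing form; the scalar products below are given up to a common factor.

For $G(3)$ the even roots are $\pm\eps_i$, $\eps_i-\eps_j$, $\pm2\delta$, where $\eps_1+\eps_2+\eps_3=0$. The odd ones are $\pm\delta$, $\pm\delta\pm\eps_i$. Here $(\eps_i,\eps_i)=2$, $(\eps_i,\eps_j)=-1$, $(\eps_i,\delta)=0$ and $(\delta,\delta)=-2$. Set $\beta=\delta+\eps_3$.

For $F(4)$ the even roots are $\pm\eps_i$, $\pm\eps_i\pm\eps_j$, $\pm\delta$, and the odd ones are $\frac12(\pm\eps_1\pm\eps_2\pm\eps_3\pm\delta)$. The basis is orthogonal, with $(\eps_i,\eps_i)=1$ and $(\delta,\delta)=-3$. Set $\beta=\frac12(\eps_1+\eps_2+\eps_3+\delta)$.

Since $\fg\simeq\fg^*$, we need not distinguish vectors from covectors. The invariants of degree $n$ in $\fA^{p,q}$ form the space
\begin{equation}
\Hom_\fg(\fg^{\otimes n},\C)\otimes_{\fS_n}W^{\otimes n}.\tag{1.2}
\end{equation}
So it suffices to study the invariant multilinear forms.

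\section*{\S 2. The invariants of the stabilizer of a 3-form}

In this section $r$ is fixed, and $V=V_r$, $K=K_r$, $P=P_r$. Let $R=S(\Lambda^3V)$ be the algebra of functions on the superspace of alternating 3-forms. Evaluating a graph $\Gamma$ with $n$ legs on the generic 3-form, we get a $K$-morphism $\rho(\Gamma):V^{\otimes n}\to R$.

\begin{stmt}{2.1}{Lemma}
Let $\cE$ be a finite set of combinations of graphs, and let $I\subset R$ be the ideal generated by the images of the $\rho(e)$, $e\in\cE$. Let $\cC$ be the quotient of $\cD$ by the consequences of $\cE$, of $\Pf_r$ and of the relation ``circle $=d$''. Then $\rho$ induces isomorphisms
$$
\cC(P(L)\otimes L^{\otimes n},\one)\simeq\Hom_K(P(V)\otimes V^{\otimes n},R/I).
$$
\end{stmt}

\begin{proof}
A graph with $n$ legs, $k$ trivalent vertices and no circles is a matching of $n+3k$ points, taken up to the action of $\fS_3\wr\fS_k$ twisted by the signs of the factors $\fS_3$. The corresponding summand of $V^{\otimes3k}$ is $S^k(\Lambda^3V)$. So Theorem 1.4 a) identifies the span of graphs with $n$ legs, modulo the consequences of $\Pf_r$ and ``circle $=d$'', with $\Hom_K(V^{\otimes n},R)$.

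Let $e\in\cE$ have $a(e)$ legs. Its consequences are the compositions of $e$ with morphisms $L^{\otimes n}\to L^{\otimes a(e)}$. By the above, these morphisms give all of $\Hom_K(V^{\otimes n},V^{\otimes a(e)}\otimes R)$. Hence, for $U=\bigoplus_eV^{\otimes a(e)}$, the space $\cC(L^{\otimes n},\one)$ is the cokernel of
$$
\Hom_K(V^{\otimes n},U\otimes R)\longrightarrow\Hom_K(V^{\otimes n},R).
$$
This description commutes with permutations of the legs, so it also holds for $P(L)\otimes L^{\otimes n}$. It remains to note that $U\otimes R\to R\to R/I\to0$ is exact and $P(V)\otimes V^{\otimes n}$ is projective.
\end{proof}

\begin{stmt}{2.2}{Theorem}
Let $G\subset K$ be the stabilizer of an even alternating $3$-form $\tau$. Suppose that $G_\ev$ is reductive and has a finite centralizer in $K_\ev$. Then

{\rm a)} the restriction $R\to\C[K/G]$ to the orbit of $\tau$ is surjective;

{\rm b)} every stably zero $G$-morphism $V^{\otimes n}\to\C$ lies in the image of $F_\tau$.
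\end{stmt}

\begin{proof}
a) By the hypothesis, $G_\ev$ has finite index in its normalizer in $K_\ev$. By Luna's theorem \cite{L}, a point fixed by such a reductive subgroup has a closed $K_\ev$-orbit. Let $J\subset A=\C[K/G]$ be the ideal generated by the odd functions. Then $R$ maps onto $A/J=\C[K_\ev/G_\ev]$.

The orbit map is injective on each tangent superspace of $K/G$. Hence the odd elements of $R$ span each fiber of $J/J^2$, and so generate this $A/J$-module. Since $J$ is nilpotent, $R$ maps onto $A$.

b) Let $X=P(V)\otimes V^{\otimes k}$. As $X$ is projective, a) and (1.1) show that evaluation at $\tau$ maps $\Hom_K(X,R)$ onto $\Hom_G(X,\C)$. By Lemma 2.1 with $\cE=\varnothing$, every $G$-morphism $X\to\C$ lies in the image of $F_\tau$. By duality and passage to summands, so does every $G$-morphism $V^{\otimes n}\to P(V)\otimes P(V)^*$.

A stably zero morphism $V^{\otimes n}\to\C$ lifts along the surjective pairing $P(V)\otimes P(V)^*\to\C$. Both the lift and the pairing lie in the image of $F_\tau$.
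\end{proof}

\section*{\S 3. The invariants of $D(2,1;\alpha)$, $G(3)$ and $F(4)$}

From now on $V=\fg$ is one of the superalgebras of 1.5. Let $\tau(u,v,w)=([u,v],w)$ and $F=F_\tau$, and let $G$ be the stabilizer of $\tau$ in $K=OSp(V)$.

\begin{stmt}{3.1}{Lemma}
We have $\Lie G=\fg$. The group $G_\ev$ is connected and has a finite centralizer in $K_\ev$.
\end{stmt}

\begin{proof}
The space $V$ is the orthogonal sum of $\fg_\od$ and the simple ideals of $\fg_\ev$. These are pairwise nonisomorphic irreducible $\fg_\ev$-modules, so an operator commuting with $\fg_\ev$ is scalar on each of them. The scalars are $\pm1$ if it lies in $K_\ev$, and $0$ if it lies in $\fosp(V)$. Since $\fg_\ev$ acts trivially on $\Lie G/\ad\fg$, complete reducibility gives $\Lie G=\ad\fg$.

An element of $G_\ev$ preserves each simple ideal of $\fg_\ev$; for $D(2,1;\alpha)$ this is because the $a_i$ are distinct. These ideals have no outer automorphisms. So, modulo the identity component, the element is trivial on $\fg_\ev$ and therefore equals $1$ or $z$. But $z$ is the image of $-1\in SL(2)$.
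\end{proof}

\ssec{3.2} Choose root vectors $x\in\fg_\beta$ and $y\in\fg_{-\beta}$ such that $h=[x,y]$ satisfies $\mu(h)=(\mu,\beta)$ for $\mu\in\fh^*$. Let $S\subset G$ be the connected subgroup with Lie superalgebra $\fh\oplus\C x\oplus\C y$.

The element $h$ is central in $\Lie S$. As for $\fgl(1|1)$, an $S$-module is projective if and only if the kernel of $h$ on it is free over the exterior algebra $\Lambda(x,y)$. The other eigenspaces of $h$ are sums of projective modules of dimension $(1|1)$.

Define a subalgebra $\fl\subset\fg_\ev$ as follows. For $D(2,1;\alpha)$ it is any line in $\ker\beta\subset\fh$ other than $\C h$. For $G(3)$ it is the $\fsl(2)$ with roots $\pm(\eps_1-\eps_2)$. For $F(4)$ it is the $\fsl(3)$ with roots $\eps_i-\eps_j$. Thus $\dim\fl=d$, and the form is nondegenerate on $\fl$. Let $H\subset O(\fl)$ be the stabilizer of $\tau|_\fl$, and let $F_\fl$ be the functor defined by $\tau|_\fl$.

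\begin{stmt}{3.3}{Lemma}
{\rm a)} As an $S$-module, $V^{\otimes n}=\fl^{\otimes n}\oplus M_n$, where $\fl^{\otimes n}$ is completely reducible and $M_n$ is projective.

{\rm b)} For a graph $\Gamma$, the restriction of the form $F(\Gamma)$ to $\fl$ is $F_\fl(\Gamma)$.

{\rm c)} The restriction to $\fl$ of a $G$-invariant form is $H$-invariant.
\end{stmt}

\begin{proof}
a) By 1.5, the roots orthogonal to $\beta$ are $\pm\beta$ and the roots of $\fl$. So $x$ and $y$ annihilate $\fl$, and $V=\fl\oplus\fl^\perp$ as an $S$-module. The kernel of $h$ on $\fl^\perp$ has a basis $h',x,y,h$, where $h'\in\fh$ and $\beta(h')=1$. It is free over $\Lambda(x,y)$, since $[x,[y,h']]=h$. Hence $\fl^\perp$ is projective, and a) follows.

b) The Duflo--Serganova functor $M\mapsto\ker x/\im x$ is symmetric monoidal and annihilates projective modules (see \cite{GHSS}). By a), it takes $V^{\otimes n}$ to $\fl^{\otimes n}$ and each invariant form to its restriction. So restriction commutes with contractions.

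c) The Weyl group of $\fg_\ev$ contains $-1$. A representative of it in $G_\ev$ preserves $\fl$ and acts as $-1$ on $\fl\cap\fh$. Together with the inner automorphisms it generates $H$, which is $\{\pm1\}$, $\operatorname{Aut}\fsl(2)$ or $\operatorname{Aut}\fsl(3)$.
\end{proof}

\begin{stmt}{3.4}{Theorem}
{\rm (\cite[Theorem 1.1 (3)]{SS}.)} A short exact sequence of $G$-modules that splits over $S$ splits over $G$.
\end{stmt}

In \cite{SS} this is proved for all basic classical supergroups of defect 1, and for a subgroup contained in $S$. It follows that {\it a $G$-morphism $f:M\to N$ which is stably zero over $S$ is stably zero over $G$.} Indeed, pull back a projective cover $Q\to N$ along $f$. The resulting extension of $M$ splits over $S$, hence over $G$. So $f$ lifts to $Q$.

\begin{stmt}{3.5}{Theorem}
Let $\fg$ be an exceptional simple Lie superalgebra. Every $\fg$-invariant multilinear form on $\fg$ is a linear combination of the forms $F(\Gamma)$.

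The algebra of $\fg$-invariants in $\fA^{p,q}$ is generated by the polynomials
$$
F(\Gamma)(v_{i_1},\dots,v_{i_n}),
$$
where $\Gamma$ is a connected graph with $n\ge1$ legs and the $v_i$ are the $p$ even and $q$ odd generic vectors.
\end{stmt}

\begin{proof}
Let $f:V^{\otimes n}\to\C$ be $\fg$-invariant. By Lemma 3.1 it is $G$-invariant, so its restriction to $\fl$ is $H$-invariant. Theorem 2.2 applies to $\fl$, and all $H$-modules are projective. Hence this restriction equals $F_\fl(\Gamma)$ for some combination of graphs $\Gamma$.

By Lemma 3.3, the form $f-F(\Gamma)$ vanishes on $\fl^{\otimes n}$ and so factors through $M_n$. Thus it is stably zero over $S$, hence over $G$. By Lemma 3.1 and Theorem 2.2 it lies in the image of $F$.

The second assertion follows from (1.2), since disjoint union of graphs corresponds to multiplication of polynomials.
\end{proof}

\ssec{3.6. Remark} In Theorem 2.2 b) the words ``stably zero'' cannot be dropped. For $\fosp(10|2)$ the hypotheses hold, and so does Lemma 3.3 b), with $\fl=\fso(8)$. The supertrace of $u^4$ in the standard module is invariant under all automorphisms of $\fosp(10|2)$. It is not a combination of graphs, because its restriction to $\fso(8)$ is not invariant under triality.

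\section*{\S 4. The equations of the orbit}

Let $\Psi:L^{\otimes2}\to L^{\otimes2}$ be the H-shaped graph that represents the action of the Casimir tensor, i.e., of the inverse of the form. Let $\sigma$ be the transposition, and let $\theta$ be the composition $L^{\otimes2}\to\one\to L^{\otimes2}$. For $d=1$ the idempotent $e_0=\frac12(1+\sigma)-\theta$ projects onto the traceless part $S^2_0$ of the symmetric square.

Each of the following identities is a relation between graphs with at most four legs.

\smallskip
(R1) The circle equals $d$.

(R2) The Jacobi identity.

(R3) $\str(\ad u\,\ad v)$ equals $0$ for $D(2,1;\alpha)$, and $(u,v)$ for $G(3)$ and $F(4)$.

(R4) For $D(2,1;\alpha)$,
$$
(\Psi-a_1)(\Psi-a_2)(\Psi-a_3)e_0=0.
$$
For $G(3)$ and $F(4)$, the complete polarization of
$$
\str(\ad u)^4=\frac5{2d+4}\,(u,u)^2 .
$$

The first form of (R4) is Vogel's cubic relation \cite{V}. The second is the relation of the exceptional series of Cvitanovi\'c, Deligne and Vogel, see \cite{MST}. We verify them here because the details are needed later.

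\begin{stmt}{4.1}{Lemma}
The relations {\rm (R1)--(R4)} hold in $\fg$ and in $\fl$.
\end{stmt}

\begin{proof}
By Lemma 3.3 b) it suffices to consider $\fg$. The Killing form of $D(2,1;\alpha)$ vanishes \cite{K1}, so only (R4) needs proof.

For $G(3)$ and $F(4)$ we may take $u\in\fh$, since an invariant polynomial is determined by its restriction to $\fh$, see \cite{S3}. Set $s=\sum\eps_i^2$. Summing over the roots, we get
$$
\begin{array}{lll}
G(3):&\str(\ad u)^2=4s-6\delta^2,&\str(\ad u)^4=8s^2-24s\delta^2+18\delta^4,\\
F(4):&\str(\ad u)^2=6s-2\delta^2,&\str(\ad u)^4=9s^2-6s\delta^2+\delta^4,
\end{array}
$$
as required.

For $D(2,1;\alpha)$ let $u_i$ be a root vector for $2\eps_i$. For each root $\gamma$, at least one of $\fg_{\pm\gamma}$ annihilates $u_i$. So only $\fh$ contributes to $\Psi(u_i\otimes u_i)$, and
\begin{equation}
\Psi(u_i\otimes u_i)=a_i\,u_i\otimes u_i.\tag{4.1}
\end{equation}
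Declare positive the roots $2\eps_1,2\eps_2,2\eps_3$ and $\eps_i\pm\eps_j\pm\eps_k$. Then $u_i\otimes u_i$ is a highest vector. Its weight, shifted by the Weyl vector, is $3\eps_i+\eps_j+\eps_k$. This weight is typical, because the numbers $3a_i\pm a_j\pm a_k$ are $2a_i$, $4a_i$, $2(a_i-a_j)$ and $2(a_i-a_k)$.

By \cite{K2}, $u_i\otimes u_i$ generates an irreducible module $Y_i\subset S^2_0V$ of total dimension $2^4\cdot3=48$. On it, $\Psi=a_i$. As $S^2_0V$ has total dimension 144, we get $S^2_0V=Y_1\oplus Y_2\oplus Y_3$.
\end{proof}

\begin{stmt}{4.2}{Lemma}
Let $0\le r\le r_0$. Suppose an even alternating $3$-form on $V_r$ satisfies {\rm (R2)--(R4)}. Then the Lie superalgebra $\fm$ it defines is isometrically isomorphic to $\fl$ or $\fg$.
\end{stmt}

\begin{proof}
Let $d=3$ or $8$. The Killing form of $\fm$ is nondegenerate, so $\fm$ is a direct sum of simple ideals \cite{K1}. If there were two, we could take even vectors $u,v$ in different ideals with $(u,u)=(v,v)=1$. Then (R4) could not hold for all of $u$, $v$ and $u+v$. So $\fm$ is simple.

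By the classification \cite{K1}, the simple superalgebras with nondegenerate Killing form and superdimension 3 or 8 are $G(3)$, $F(4)$ and
$$
\fsl(N+k|k)\ \text{ with }N=2,3,\qquad\fosp(N+2k|2k)\ \text{ with }N=3,-2.
$$
Let $s_j$ be the supertrace of $u^j$ in the standard module. In the two series, $\str(\ad u)^4$ equals $2Ns_4+6s_2^2$ and $(N-8)s_4+3s_2^2$, respectively. So (R4) forces $s_4$ to be a constant multiple of $s_2^2$.

This is impossible if $\fm_\od\ne0$. In the first series, the diagonal matrices $(1,-1,0,\dots|0,\dots)$ and $(1,1,0,\dots|2,0,\dots)$ give $(s_2,s_4)=(2,2)$ and $(-2,-14)$. In the second, a pair of eigenvalues $\pm1$ in the orthogonal or in the symplectic block gives $(2,2)$ or $(-2,-2)$. Hence $\fm\simeq\fl$ or $\fg$. The isomorphism is an isometry by (R3).

Let $d=1$. By (R4), $\Psi$ is injective on $S^2_0\fm$. Let $J$ be a nonzero proper ideal of $\fm$; then $J^\perp$ is one as well. For $u\in J$, $v\in J^\perp$ and any $u',v'$ we have
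$$
(\Psi(u\otimes v),u'\otimes v')=\pm([u,u'],[v,v'])=0 .
$$
So the product $J\cdot J^\perp\subset S^2_0\fm$ vanishes. This means that $J=J^\perp$ is an odd line, whence $\dim\fm=(0|2)$, a contradiction. Thus $\fm$ is one-dimensional or simple.

By \cite{K1}, the simple superalgebras of superdimension 1 and total dimension at most 17 are $\fosp(1|2)$ and the $D(2,1;\alpha')$, including $\fosp(4|2)$. The first violates (R3). For the others, (4.1) and (R4) show that the parameters $a_i'$ lie in $\{a_1,a_2,a_3\}$. If, say, $a_1'=a_2'=a_1$, then $a_3'=-2a_1$ is one of $a_2,a_3$, and the other one equals $a_1$. This is excluded. So the $a_i'$ are a permutation of the $a_i$.
\end{proof}

Let $I_r\subset R_r=S(\Lambda^3V_r)$ be the ideal defined by (R2)--(R4) as in Lemma 2.1.

\begin{stmt}{4.3}{Theorem}
The algebra $R_r/I_r$ equals $\C[O(\fl)/H]$ for $r=0$, vanishes for $0<r<r_0$, and equals $\C[K/G]$ for $r=r_0$.
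\end{stmt}

\begin{proof}
Let $Z=\operatorname{Spec}R_r/I_r$. For $0<r<r_0$ it has no points by Lemma 4.2, so $R_r/I_r=0$. We treat $r=r_0$. The case $r=0$ is the same with $\fl$ in place of $\fg$, and is trivial if $d=1$.

By Theorem 2.2 a) and Lemmas 4.1, 4.2, the orbit $K/G$ is a smooth closed subscheme of $Z$ with the same points. A surjection from a Noetherian local superalgebra onto a smooth one is bijective if it is bijective on the cotangent spaces, as one sees from the associated graded algebras. So it suffices to prove that the tangent superspace $T$ of $Z$ at $\tau$ equals $\fosp(V)\tau$.

A homogeneous 3-form $\phi$ lies in $T$ if $\tau+\eta\phi$ satisfies the relations, where $\eta^2=0$ and $\eta$ has the parity of $\phi$. For $u\in\fg_\ev$, the deformed operator $\ad u+\eta B_u$, where $B_u\in\fosp(V)$, annihilates $\tau+\eta\phi$ by (R2). Hence $u\phi\in\fosp(V)\tau$. By complete reducibility, $T=\fosp(V)\tau+T^{\fg_\ev}$.

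Let $\phi\in T^{\fg_\ev}$; it is even. Each simple ideal $\fs_i$ of $\fg_\ev$ occurs exactly once in the ordinary symmetric square of $\fg_\od$. Therefore $\tau+\eta\phi$ is obtained from $\tau$ by multiplying its components on $\fs_i^{\otimes3}$ and on $\fs_i\otimes\fg_\od^{\otimes2}$ by some $b_i$ and $c_i$ in $1+\eta\C$, respectively. The Jacobi identity for two elements of $\fs_i$ and one of $\fg_\od$ gives $b_ic_i=c_i^2$. So $b_i=c_i$, and for $u\in\fs_i$ the operator $\ad u$ is multiplied by $b_i$.

If $d=3$ or $8$, then (R3) gives $b_i^2=1$. If $d=1$, the eigenvalue in (4.1) becomes $b_i^2a_i$, and (R4) gives $\prod_j(b_i^2a_i-a_j)=0$. As the $a_j$ are distinct, again $b_i^2=1$. Thus $b_i=1$ and $\phi=0$.
\end{proof}

\section*{\S 5. The relations between the invariants}

\begin{stmt}{5.1}{Theorem}
Let $\fg$ be an exceptional simple Lie superalgebra. A linear combination of graphs vanishes on $\fg$ if and only if it is a consequence of {\rm (R1)--(R4)} and of $\Pf_{r_0}=0$.

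Hence $\End_\fg(\fg^{\otimes n})$ is the algebra of graphs with $n+n$ legs modulo these relations. The algebra of invariants in $\fA^{p,q}$ is the algebra of graphs with legs labelled multilinearly by elements of $W$, modulo the same relations.
\end{stmt}

The last two assertions follow from the first, Theorem 3.5 and (1.2). To prove the first, let $\cJ_r$ be the tensor ideal of $\cD$ generated by (R1)--(R4) and $\Pf_r$, and set $\cC=\cD/\cJ_{r_0}$. Both $F$ and $F_\fl$ factor through $\cC$. We must show that $F$ is faithful on $\cC$.

Call an object of $\cC$ {\it projective} if it is a summand of $P_{r_0}(L)\otimes X$ for some $X$. Its image under $F$ is then a projective $G$-module.

\begin{stmt}{5.2}{Lemma}
{\rm a)} $F$ is bijective on the morphisms from or to a projective object.

{\rm b)} A morphism of $\cC$ annihilated by $F_\fl$ factors through a projective object.
\end{stmt}

\begin{proof}
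a) For morphisms $P_{r_0}(L)\otimes L^{\otimes n}\to\one$ combine Lemma 2.1, Theorem 4.3 and (1.1). The general case follows by duality and passage to summands.

b) The same argument for $r=0$, where $P_0(L)=\one$, shows that $\cJ_0$ is the kernel of $F_\fl$ on $\cD$. For $r>0$, the tensor ideal of $\cB$ generated by $\Pf_r$ and the identity of $P_r(L)$ is strictly larger than $(\Pf_r)$, since $P_r(V_r)\ne0$. By Theorem 1.4 b) it contains $\Pf_{r-1}$. Thus
\begin{equation}
\cJ_{r-1}\subset\cJ_r+(\mathrm{id}_{P_r(L)}).\tag{5.1}
\end{equation}

Let $0<r<r_0$. By Lemma 2.1 and Theorem 4.3, the pairing of $P_r(L)$ with its dual vanishes in $\cD/\cJ_r$. So $\mathrm{id}_{P_r(L)}\in\cJ_r$, and $\cJ_{r-1}\subset\cJ_r$. Now (5.1) for $r=r_0$ shows that the image of $\cJ_0$ in $\cC$ lies in the tensor ideal generated by the identity of $P_{r_0}(L)$.
\end{proof}

The projective cover of $\C$ is a summand of $P_{r_0}(V)\otimes P_{r_0}(V)^*$. By Lemma 5.2 a) it equals $F(E)$ for a projective object $E$. By Lemma 1.2 the spaces $\cC(E,\one)$ and $\cC(\one,E)$ are one-dimensional. Let $\pi$ and $\iota$ span them, and set
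$$
\omega=\pi\iota\in\cC(\one,\one).
$$

\begin{stmt}{5.3}{Lemma}
If $f\in\cC(L^{\otimes n},\one)$ and $F(f)=0$, then $f=\omega f_0$ for some $f_0\in\cC(L^{\otimes n},\one)$.
\end{stmt}

\begin{proof}
By Lemma 3.3 b), $F_\fl(f)=0$, so $f$ factors through a projective object. Every morphism from a projective object to $\one$ lifts along $\pi$, by Lemma 5.2 a). Hence $f=\pi g$, where $F(g)$ maps $V^{\otimes n}$ into $\ker F(\pi)$.

Write $V^{\otimes n}=X_0\oplus X_1\oplus X_2$ as a $G$-module. Here $X_0$ is trivial, $X_1$ is projective, and $X_2$ has no trivial or projective summands.

We claim that $X_2^G=0$. Let $0\ne v\in X_2^G$. If the component of $v$ in $\fl^{\otimes n}$ is nonzero, then $\C v$ splits off over $S$. By Theorem 3.4 it splits off over $G$, which is impossible. If this component is zero, the embedding $\C v\to X_2$ is stably zero over $S$, hence over $G$. It therefore extends to the injective hull $F(E)$ of $\C$. The extension is injective on the socle, so $F(E)$ is a summand of $X_2$. This is again impossible.

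Consequently, the injective hull $X_2'$ of $X_2$ has no summand $F(E)$, and so $\Hom_G(X_2',\C)=0$. The restriction of $F(g)$ to $X_1\oplus X_2$ thus extends to a morphism from the projective module $X_1\oplus X_2'$ to $\ker F(\pi)$.

Set $\partial=\pi\otimes1-1\otimes\pi:E\otimes E\to E$. Then $\pi\partial=0$ in $\cC$, and the image of $F(\partial)$ is $\ker F(\pi)$. So on $X_1\oplus X_2$ the map $F(g)$ lifts along $F(\partial)$, while on $X_0$ it factors through $F(\iota)$. By Theorem 3.5 we may write
$$
F(g)=F(\iota f_0+\partial g')
$$
with $f_0$ and $g'$ in $\cC$. By Lemma 5.2 a), $g=\iota f_0+\partial g'$. Hence $f=\pi\iota f_0$.
\end{proof}

The next lemma completes the proof of Theorem 5.1.

\begin{stmt}{5.4}{Lemma}
We have $\omega=0$.
\end{stmt}

\begin{proof}
Let $Y$ be a projective object. Write the trace $Y\otimes Y^*\to\one$ as $\pi j$. The composition of $j$ with the coevaluation $\one\to Y\otimes Y^*$ equals $c(Y)\iota$ for a number $c(Y)$; this is a modified dimension in the sense of \cite{GKP}. So the dimension of $Y$ in $\cC$ is $c(Y)\omega$. It suffices to find $Y$ of dimension $0$ in $\cC$ with $c(Y)\ne0$.

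\smallskip
{\it The case $D(2,1;\alpha)$.} By (R3), $\Psi$ commutes with $e_0$. By (R4), a multiple of $(\Psi-a_2)(\Psi-a_3)e_0$ is an idempotent; let $Y$ be its image. Since $F_\fl(e_0)=0$, the object $Y$ is projective by Lemma 5.2 b).

The trace of $e_0$ is $\frac12(d^2+d)-d=0$. The traces of $\Psi e_0$ and $\Psi^2e_0$ are combinations of closed graphs with two or four vertices. Such a graph contains a loop, a double edge or a triangle. A loop vanishes by antisymmetry and a double edge by (R3), while (R2) reduces a triangle to a double edge. So $Y$ has dimension $0$.

The module $F(Y)=Y_1$ is irreducible by the proof of Lemma 4.1. The map $F(j)$ is onto, because $F(\pi j)\ne0$, and so it splits. Hence the socle of $F(E)$ is the image of an invariant of $Y_1\otimes Y_1^*$. By Schur's lemma this invariant is a multiple of the identity, so $c(Y)\ne0$.

\smallskip
{\it The cases $G(3)$ and $F(4)$.} Take $Y=\Lambda^{d+1}L$. It is projective since $\Lambda^{d+1}\fl=0$. By (R1) its dimension is $\binom d{d+1}=0$. Set $N=\Lambda^{d+1}V$.

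Let $h'$ be as in the proof of Lemma 3.3. Define an operator $w$ of weight $0$ on $N$ as follows. On the nonzero eigenspaces of $h$ set $w=h'h^{-1}$. The kernel of $h$ is freely generated over $\Lambda(x,y)$ by weight vectors; on it set $w=\partial_y\partial_x$. On both parts, $[x,[y,w]]=1$.

Suppose that $\str w\ne0$. Then $F(j)(w)$ is a vector of weight $0$ in $F(E)$ on which $F(\pi)$ does not vanish. So it lies in the free $\Lambda(x,y)$-module $\ker h$, but not in $\im x+\im y$. Therefore $F(j)(1)=xy\,F(j)(w)\ne0$, that is, $c(Y)\ne0$.

It remains to compute $\str w$. For a virtual character $\chi=\sum n_\mu e^\mu$ set
$$
t(\chi)=\sum_{\mu(h)\ne0}n_\mu\frac{\mu(h')}{\mu(h)}.
$$
As $\partial_y\partial_x$ is nilpotent, $\str w=t(\sch N)$, where $\sch$ denotes the supercharacter. The $\chi$ such that $\sum_{\mu(h)=b}n_\mu=0$ for all $b\ne0$ form a ring. On this ring, expanding the product gives
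$$
t(\chi\chi')=t(\chi)\chi'(1)+\chi(1)t(\chi').
$$
Let $\psi_k$ be obtained from $\sch V$ by replacing each $e^\mu$ with $e^{k\mu}$. It lies in this ring, $\psi_k(1)=d$, and $t(\psi_k)=t(\sch V)$. By Newton's formulas, $\sch N$ is a polynomial in the $\psi_k$ which becomes $\binom s{d+1}$ when all of them are set equal to $s$. Hence
$$
\str w=t(\sch V)\,\frac{\mathrm d}{\mathrm ds}\binom s{d+1}\Big|_{s=d}=\frac{t(\sch V)}{d+1}.
$$

The roots not orthogonal to $\beta$ split into quadruples $\pm\gamma,\pm(\gamma-\beta)$ with $\gamma$ even. Each quadruple contributes $2/(\gamma,\beta)$ to $t(\sch V)$. For $G(3)$ the roots $\gamma$ are $2\delta$, $\eps_3$, and $\eps_3-\eps_i$, $-\eps_i$ for $i=1,2$. For $F(4)$ they are $\delta$, the three $\eps_i$ and the three $\eps_i+\eps_j$. So $t(\sch V)$ equals
$$
2\Big(-\frac14+\frac12+\frac23+2\Big)=\frac{35}6
\quad\text{or}\quad
2\Big(-\frac23+6+3\Big)=\frac{50}3,
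$$
respectively. Neither number is zero.
\end{proof}

\ssec{5.5. Remark} We do not claim that the list of relations is minimal. In particular, we have not decided whether $\Pf_{r_0}=0$ follows from (R1)--(R4).

\section*{\S 6. The invariants of completely reducible modules}

Hilbert's finiteness theorem fails for the exceptional superalgebras: the description in \cite{S3} shows that already $S(\fg^*)^\fg$ is not finitely generated. It becomes true if contractions are allowed as well as products.

Let $M$ be a superspace. The {\it contractions} of a set of tensors in the mixed powers $M^{\otimes a}\otimes M^{*\otimes b}$ are the linear combinations of the tensors obtained from them and from $\mathrm{id}_M$ by tensor products, permutations of the factors and pairings of $M$ with $M^*$.

\begin{stmt}{6.1}{Lemma}
Let $G'\subset GL(M)$ be a quasireductive subgroup containing the parity operator. There are finitely many $G'$-invariant tensors whose contractions include all stably zero invariant forms on the mixed powers of $M$.
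\end{stmt}

\begin{proof}
Every $GL(M)$-module is a subquotient of a sum of mixed powers. A projective one, being also injective, is then a summand of such a sum. Hence every module is a quotient of such a sum.

So there are a finite sum $U$ of mixed powers and a morphism $U\to\C[GL(M)/G']$ whose image generates this algebra. By (1.1), this morphism is a finite collection $\tau'$ of $G'$-invariant tensors. By the first fundamental theorem for $\fgl(M)$, see \cite[\S 2]{S2}, any $GL(M)$-morphism from a mixed power to $S(U)$ becomes a contraction of $\tau'$ when evaluated at $\tau'$. Now repeat the proof of Theorem 2.2 b), with $S(U)$ in place of $R$ and a nonzero projective summand of a mixed power in place of $P(V)$.
\end{proof}

Let $\widetilde G$ be the simply connected supergroup of $\fg$, and let $z$ be the element $-1$ of a factor $SL(2)$. An irreducible module satisfies the convention of 1.1 after a change of parity, if necessary.

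\begin{stmt}{6.2}{Theorem}
Let $\fg$ be an exceptional simple Lie superalgebra and $M$ a completely reducible finite-dimensional $\fg$-module. Then all $\fg$-invariant tensors in the mixed powers of $M$ are contractions of finitely many of them.
\end{stmt}

\begin{proof}
We may assume that $M$ is nontrivial. We use the following result of \cite[\S 3]{ESS}: for a supergroup of defect 1, such as $\widetilde G$, the tensor product of two irreducible modules is the direct sum of a completely reducible module and a projective one.

Consider the category of summands of sums of mixed powers of $M$, modulo stably zero morphisms. By the result just quoted, it is a semisimple rigid tensor category. The Duflo--Serganova functor is a fiber functor from it to superspaces. By the super version of Tannaka duality \cite{D}, it is the category of modules over a subgroup $H'\subset GL(M')$ containing the parity operator, where $M'=\ker x/\im x$ is the image of $M$.

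All $H'$-modules are projective. Since induction from $H'_\ev$ is exact, $H'_\ev$ is reductive. By Lemma 6.1, all $H'$-invariant tensors are contractions of finitely many. Lift these to $\fg$-invariant tensors on $M$. Every $\fg$-invariant tensor differs from a contraction of the lifts by a stably zero one. It remains to apply Lemma 6.1 to the image of $\widetilde G$ in $GL(M)$.
\end{proof}

\end{document}
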